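\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\clos}{clos}
\numberwithin{equation}{section}

\title[Local $abc$ theorems via the argument principle]
{Local $abc$ theorems via the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov's local $abc$ theorems carry the Mason--Stothers theorem over
from polynomials to analytic functions on a bounded domain. Their proofs
rest on Carleson's formula for the Dirichlet integral and on an inequality
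of Vinogradov and Shirokov. We show that the argument principle and a
change of variables suffice. The resulting estimate is also stronger,
since one of the factors in the original inequalities disappears. The
version for infinitely many zeros receives a short proof too, with
constant $1$.
\end{abstract}

\maketitle

\section{Introduction}

For a complex polynomial $p$, let $\widetilde N(p)$ count its zeros
without regard to multiplicity. The $abc$ theorem of Stothers \cite{St}
and Mason \cite{M} compares this quantity with the degree.

\begin{tha}
If $a+b=c$, where the polynomials $a$, $b$, $c$ are relatively prime and
not all constant, then
$$\max\{\deg a,\,\deg b,\,\deg c\}\le\widetilde N(abc)-1.$$
\end{tha}

The usual proof (see \cite{GT}) has two halves. First, the multiple zeros
of $a$, $b$ and $c$ are zeros of the Wronskian $ab'-a'b$. Second, the
Wronskian has only as many zeros as its degree allows. For longer sums,
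and for entire functions, we refer to \cite{BM, GH}.

Dyakonov \cite{DLoc} found counterparts of Theorem A for analytic
functions on a bounded domain; see also \cite{DCRM} and the journal
version \cite{DMA}. His main results are recalled as Theorem B below. He
encodes the zeros of the functions in two Blaschke products, $\mathbf B$
and $\mathcal B$, and shows that $\mathbf B$ divides $W\mathcal B^n$,
where $W$ is the Wronskian. He then estimates a norm of $W\mathcal B^n$
from above and from below. This calls for Carleson's formula \cite{C} in
one theorem and for the Vinogradov--Shirokov inequality \cite{VS} in the
other, each transplanted from the disk by a conformal map. The later paper
\cite{DGar} applies the same scheme to other norms. We know of no earlier
proof that proceeds differently.

Our point is that the product $W\mathcal B^n$ need not be estimated at
all. As in the polynomial case, it is enough to count the zeros of $W$,
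and the argument principle does that. Both theorems follow at once, with
no conformal maps and no factorization theory. Moreover, the factor
$\mu=\max|W|/\min|W|$ (extrema over the boundary), which occurs in both of
them, turns out to be superfluous.

The ingredients are not new. The vanishing of the Wronskian at zeros of
high order is classical, and we use it just as \cite{DLoc} does. Comparing
the number of times a disk is covered with length and area is a standard
device of function theory. What we contribute is the observation that
these facts alone prove, and improve, the local $abc$ theorems.

Section 2 contains the statements for finitely many zeros, and Section 3
the proofs. In Section 4, which is not needed for the main theorem, we
treat functions on the disk that may have infinitely many zeros.

\section{Finite zero sets: results and discussion}

Let $\Om\subset\C$ be the interior of a rectifiable Jordan curve. As in
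\cite{DLoc}, norms on $\Om$ are taken with respect to $dA/\pi$ and norms
on $\partial\Om$ with respect to $ds/(2\pi)$, where $dA$ is area and $ds$
is arc length. We write $\ord_zf$ for the order of vanishing of $f$ at
$z$, and $N_\Om(f):=\sum_{z\in\Om}\ord_zf$. A function is called analytic
on $\clos\Om$ if it is analytic in a neighborhood of that set. The unit
disk and the unit circle are denoted by $\D$ and $\T$.

Given analytic functions $f_0,\dots,f_n$ on $\Om$, we always put
$$f_{n+1}:=f_0+\dots+f_n,\qquad
W:=\det\bigl(f_j^{(i)}\bigr)_{i,j=0}^n,\qquad
k(z):=\max_{0\le j\le n+1}\ord_zf_j.$$
Our hypotheses will ensure that $W\not\equiv0$, so none of
$f_0,\dots,f_{n+1}$ vanishes identically. If $B_j$ is the Blaschke product
with the same zeros as $f_j$, then $\mathbf B$ stands for the least common
multiple of $B_0,\dots,B_{n+1}$, and $\mathcal B$ for the radical of their
product. This means that
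$$\ord_z\mathbf B=k(z),\qquad\ord_z\mathcal B=\min\{k(z),1\}.$$
The main theorem involves these products only through the numbers
\begin{equation}\label{eqn:counts}
N_\Om(\mathbf B)=\sum_{z\in\Om}k(z),\qquad
N_\Om(\mathcal B)=\#\{z\in\Om:k(z)>0\},
\end{equation}
and \eqref{eqn:counts} may be taken as their definition. Finally, let
$m:=\|1/W\|_{L^\infty(\partial\Om)}^{-1}$ and
$$\la:=\frac{\|W'\|_{L^2(\Om)}}m,\qquad
\kappa:=\frac{\|W'\|_{L^1(\partial\Om)}}m,\qquad
\mu:=\frac{\|W\|_{L^\infty(\partial\Om)}}m.$$

Theorems 2.1 and 2.2 of \cite{DLoc} can now be stated together.

\begin{thb}
If $f_0,\dots,f_n$ are analytic on $\clos\Om$ and $W$ has no zeros on
$\partial\Om$, then
$$N_\Om(\mathbf B)\le\la^2+n\mu^2N_\Om(\mathcal B)\quad\text{and}\quad
N_\Om(\mathbf B)\le\kappa+n\mu N_\Om(\mathcal B).$$
\end{thb}

Since $\mu\ge1$, both inequalities are contained in the following result.

\begin{thm}\label{thm:main}
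If $f_0,\dots,f_n$ are analytic on $\clos\Om$ and $W$ has no zeros on
$\partial\Om$, then
\begin{equation}\label{eqn:main}
N_\Om(\mathbf B)\le\min\{\la^2,\kappa\}+nN_\Om(\mathcal B).
\end{equation}
\end{thm}

The first example below, taken from \cite{DLoc}, shows that
\eqref{eqn:main} is sharp on every $\Om$. The second shows that the
removal of $\mu$ can make an arbitrarily large difference. In both,
$n\ge1$.

\medskip
\noindent\textbf{Example 1.} Assume $0\in\Om$, and take $f_0=1$ and
$f_j=\eps z^j/j!$ for $1\le j\le n$. For small $\eps>0$, the sum
$f_{n+1}$ does not vanish in $\Om$. Then $N_\Om(\mathbf B)=n$,
$N_\Om(\mathcal B)=1$ and $W=\eps^n$, so both sides of \eqref{eqn:main}
equal $n$.

\medskip
\noindent\textbf{Example 2.} Let $\Om=\D$ and $0<r<1$, and set
$$L=\log\frac1{1-r^2},\qquad g(z)=1+L^{-3/4}\log\frac2{1-rz}.$$
In Example 1, replace $f_n$ with
$$f_n(z)=\frac{\eps z^n}{(n-1)!}\int_0^1(1-s)^{n-1}g(sz)\,ds.$$
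Then $f_n^{(n)}=\eps g$ and $W=\eps^ng$. Because
$\operatorname{Re}g\ge1$, the function $f_n$ vanishes only at $0$. For
small $\eps$ we therefore still have $N_\D(\mathbf B)=n$ and
$N_\D(\mathcal B)=1$. On the other hand,
$$\la^2\le\|g'\|^2_{L^2(\D)}=L^{-1/2},\qquad
\mu\ge\frac{g(1)}{g(-1)}\ge\frac{1+L^{1/4}}{1+L^{-3/4}\log2}.$$
As $r\to1$, the bound in \eqref{eqn:main} tends to the true value $n$,
while both bounds in Theorem B tend to infinity.

\medskip
On the disk, analyticity across the boundary can be traded for
smoothness, as in \cite[Proposition 2.3]{DLoc}. Here too $\mu$ can be
dropped. We write $H^p$ for the Hardy spaces.

\begin{prop}\label{prop:disk}
Let $f_0,\dots,f_n$ be analytic on $\D$, with $1/W\in L^\infty(\T)$.
Assume that each of $f_0,\dots,f_{n+1}$ has finitely many zeros in $\D$.

{\rm(a)} If $f_j^{(n)}\in H^\infty$ for all $j$, then
$N_\D(\mathbf B)\le\la^2+nN_\D(\mathcal B)$.

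{\rm(b)} If $f_j^{(n+1)}\in H^1$ for all $j$, then
$N_\D(\mathbf B)\le\kappa+nN_\D(\mathcal B)$.
\end{prop}

\section{Finite zero sets: proofs}

We shall use the change of variables formula
\begin{equation}\label{eqn:area}
\int_\Om|g'(z)|^2\,dA(z)=\int_\C N_\Om(g-w)\,dA(w),
\end{equation}
valid for every nonconstant analytic $g$ on $\Om$. (The Jacobian of $g$
is $|g'|^2$. Discard the countably many critical points, cut the rest of
$\Om$ into countably many Borel sets on which $g$ is one-to-one, and add
up.)

\begin{lem}\label{lem:zeros}
If $g$ is analytic on $\clos\Om$ and $m:=\min_{\partial\Om}|g|>0$, then
$$N_\Om(g)\le\frac{\|g'\|_{L^1(\partial\Om)}}m\quad\text{and}\quad
N_\Om(g)\le\frac{\|g'\|^2_{L^2(\Om)}}{m^2}.$$
\end{lem}

\begin{proof}
We may assume that $g$ is nonconstant. By the argument principle,
$$N_\Om(g-w)=\frac1{2\pi i}\int_{\partial\Om}\frac{g'(z)}{g(z)-w}\,dz,
\qquad|w|<m.$$
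Setting $w=0$ gives the first inequality. The right-hand side is
continuous in $w$ and integer-valued, so it equals $N_\Om(g)$ on the whole
disk $|w|<m$. Hence the integrals in \eqref{eqn:area} are at least
$\pi m^2N_\Om(g)$, which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $z\in\Om$ and choose $j$ with $\ord_zf_j=k(z)$. Every entry of the
column $(f_j,f_j',\dots,f_j^{(n)})^T$ has order at least $k(z)-n$ at $z$.
If $j\le n$, this is a column of $W$. If $j=n+1$, it is the sum of all the
columns, and it can replace the first one without changing $W$. In either
case,
\begin{equation}\label{eqn:local}
k(z)\le\ord_zW+n.
\end{equation}
Summing over the points with $k(z)>0$, we get
\begin{equation}\label{eqn:sum}
N_\Om(\mathbf B)\le N_\Om(W)+nN_\Om(\mathcal B).
\end{equation}
By Lemma \ref{lem:zeros}, $N_\Om(W)\le\min\{\la^2,\kappa\}$.
\end{proof}

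This completes the proof of Theorem \ref{thm:main}, and with it of
Theorem B. Note that \eqref{eqn:local} and \eqref{eqn:sum} were obtained
without any assumption on boundary behavior.

\begin{proof}[Proof of Proposition \ref{prop:disk}]
(a) A finite Blaschke product $B$ maps $\D$ into $\clos\D$ and takes each
value in $\D$ exactly $N_\D(B)$ times. So
$\|B'\|^2_{L^2(\D)}=N_\D(B)$ by \eqref{eqn:area}, the case of constant $B$
being trivial. The assertion is therefore the case $\al=1$ of Theorem
\ref{thm:alpha} below, whose proof uses nothing from this section except
\eqref{eqn:local}.

(b) An analytic function with derivative in $H^1$ extends continuously to
$\clos\D$; see \cite[Theorem 3.11]{Du}. Thus $f_j^{(i)}$ is continuous on
$\clos\D$ for $i\le n$, and so is $W$. Also $W'\in H^1$, since $W'$ is a
sum of products in which one factor is in $H^1$ and the others are
bounded. Apply the first inequality of Lemma \ref{lem:zeros} to $W$ on the
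disk $|z|<r$, and let $r\to1$. This gives $N_\D(W)\le\kappa$, and
\eqref{eqn:sum} finishes the proof.
\end{proof}

\section{Infinite zero sets}

Now let $\Om=\D$. For $0<\al\le1$ and
$f(z)=\sum_{l\ge0}\widehat f(l)z^l$, put
$$\|f\|^2_{\mathcal D_\al}:=\sum_{l\ge1}l^\al|\widehat f(l)|^2
\in[0,\infty],$$
so that $\|f\|_{\mathcal D_1}=\|f'\|_{L^2(\D)}$. When the $f_j$ are
bounded, their zeros satisfy the Blaschke condition, and $\mathbf B$ and
$\mathcal B$ are well defined as possibly infinite Blaschke products.

Let $\la_\al:=\|W\|_{\mathcal D_\al}/m$. Theorem 4.1 of \cite{DLoc} states
that, for $0<\al<1$,
$$c_\al\|\mathbf B\|^2_{\mathcal D_\al}\le
\la_\al^2+n\mu^2\|\mathcal B\|^2_{\mathcal D_\al}$$
with some $c_\al>0$, provided that the $f_j^{(n)}$ are bounded and have
finite $\mathcal D_\al$-norm, and that $1/W\in L^\infty(\T)$. The proof
there depends on two-sided estimates from \cite{DHS}. We do without these,
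and both $c_\al$ and $\mu$ drop out. (We read $0\cdot\infty$ as $0$.)

\begin{thm}\label{thm:alpha}
Let $0<\al\le1$. If $f_0,\dots,f_n$ are analytic on $\D$, with
$f_j^{(n)}\in H^\infty$ for all $j$ and $1/W\in L^\infty(\T)$, then
\begin{equation}\label{eqn:alpha}
\|\mathbf B\|^2_{\mathcal D_\al}\le
\la_\al^2+n\|\mathcal B\|^2_{\mathcal D_\al}.
\end{equation}
\end{thm}

The only tool is the canonical factorization in $H^\infty$; see
\cite[Chapter II]{G}. The idea of measuring an inner factor $\mathcal I$
by $1-|\mathcal I|^2$ is borrowed from \cite{DHS, DLoc, DGar}, and the
last two papers also use the inequality $1-x^n\le n(1-x)$. For related
formulas in weighted Dirichlet spaces, see \cite{Al}. As before, we depart
from \cite{DLoc} by working with $W$ itself instead of $W\mathcal B^n$.

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
All the $f_j^{(i)}$ with $i\le n$ are bounded, so $W\in H^\infty$. Write
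$W=\mathcal O\mathcal I$, with $\mathcal O$ outer and $\mathcal I$ inner.
Since $\log|\mathcal O|$ is the Poisson integral of $\log|W|$, we have
$|\mathcal O|\ge m$ on $\D$. By \eqref{eqn:local}, the Blaschke product
$\mathbf B$ divides the inner function $\mathcal I\mathcal B^n$, whence
$|\mathcal I\mathcal B^n|\le|\mathbf B|$ on $\D$. Using
$1-xy\le(1-x)+(1-y)$ for $x,y\in[0,1]$, we obtain
\begin{equation}\label{eqn:pointwise}
\begin{aligned}
1-|\mathbf B|^2&\le(1-|\mathcal I|^2)+n(1-|\mathcal B|^2)\\
&\le m^{-2}(|\mathcal O|^2-|W|^2)+n(1-|\mathcal B|^2)
\end{aligned}
\end{equation}
everywhere on $\D$.

For $f\in H^2$ and $t>0$, let $\Delta_t(f)$ be the mean of $|f|^2$ over
$\T$ minus its mean over the circle $|z|=e^{-t/2}$. By Parseval's
identity,
$$\Delta_t(f)=\sum_{l\ge1}(1-e^{-lt})|\widehat f(l)|^2.$$
Average \eqref{eqn:pointwise} over that circle. The mean of
$|\mathcal O|^2$ there is at most its mean over $\T$, where
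$|\mathcal O|=|W|$ and $|\mathbf B|=|\mathcal B|=1$ almost everywhere.
Therefore
\begin{equation}\label{eqn:means}
\Delta_t(\mathbf B)\le m^{-2}\Delta_t(W)+n\Delta_t(\mathcal B).
\end{equation}

If $0<\al<1$, integrate \eqref{eqn:means} against $t^{-1-\al}dt$. By
scaling,
$$\int_0^\infty\frac{1-e^{-lt}}{t^{1+\al}}\,dt=C_\al\,l^\al,\qquad
C_\al:=\int_0^\infty\frac{1-e^{-t}}{t^{1+\al}}\,dt\in(0,\infty),$$
so each $\Delta_t(f)$ turns into $C_\al\|f\|^2_{\mathcal D_\al}$.
Cancelling $C_\al$ gives \eqref{eqn:alpha}. If $\al=1$, divide
\eqref{eqn:means} by $t$ and let $t$ decrease to $0$. Then
$(1-e^{-lt})/t$ increases to $l$, and \eqref{eqn:alpha} follows by
monotone convergence.
\end{proof}

\end{document}
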